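# A short proof that escaping points lie on fast escaping hairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a finite composition of entire functions of finite order with bounded singular sets. Rottenfußer, Rückert, Rempe and Schleicher proved that every escaping point of $f$ is joined to $\infty$ by a curve that escapes uniformly. Rempe, Rippon and Stallard proved that this curve, except possibly its endpoint, is fast escaping. We prove both results at once by giving a formula for the curve. The only estimates used are Koebe's one-quarter theorem and the definition of finite order.

## 1. Introduction

The class $\mathcal B$ consists of the transcendental entire functions $f$ whose set $\operatorname{sing}(f^{-1})$ of critical and finite asymptotic values is bounded. Write $J(f)$ for the Julia set and $M(r,f)=\max_{|z|=r}|f(z)|$. The *escaping set* and the *fast escaping set* [BH] are

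$$I(f)=\{z: f^n(z)\to\infty\},$$

$$A(f)=\{z:\text{ there is }\ell\in\mathbb N\text{ with } |f^{n+\ell}(z)|\ge M^n(R,f)\text{ for all } n\in\mathbb N\}.$$

Here $M^n(\cdot,f)$ is the $n$th iterate of $M(\cdot,f)$, and $R>\min_{z\in J(f)}|z|$ is fixed. Clearly $f^{-1}(A(f))\subset A(f)$.

Following [RRS], a *Devaney hair* is a simple curve $\Gamma:[0,\infty)\to J(f)$ such that $f^n\to\infty$ uniformly on $\Gamma([t,\infty))$ for each $t>0$, and each $f^n(\Gamma)$ is a simple curve connecting $f^n(\Gamma(0))$ to $\infty$.

We prove the main theorem of Rempe, Rippon and Stallard [RRS, Theorem 1.2].

**Theorem 1.** *Let $f$ be a finite composition of functions of finite order in $\mathcal B$, and let $z_0\in I(f)$. Then there is a simple curve $\gamma:[0,T)\to I(f)$, where $0<T\le\infty$, with $\gamma(0)=z_0$ and $\gamma(t)\to\infty$ as $t\to T$, such that:*

*(a) $f^n\to\infty$ uniformly on $\gamma$.*

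*(b) $f^k\circ\gamma=\Gamma|_{[0,T)}$ for some $k\in\mathbb N$ and some Devaney hair $\Gamma$. Either $T=\infty$, so that $f^k(\gamma)$ is the whole hair, or $\Gamma(T)$ lies on the forward orbit of a fast escaping asymptotic value of $f$.*

*(c) $\gamma\setminus\{z_0\}\subset A(f)$.*

In [RRS], part (b) is printed as "$f^k(\gamma)$ is a Devaney hair", without the second alternative. That alternative cannot be omitted: Section 5 shows that the printed wording fails for $f=\exp$ and $z_0=\pi i$. Apart from this necessary correction, Theorem 1 is the statement of [RRS].

### Previous proofs

The existence of a curve satisfying (a) is due to Rottenfußer, Rückert, Rempe and Schleicher [RRRS, Theorem 1.2]. Barański [B] independently obtained hairs for finite-order functions of disjoint type. The known proof of Theorem 1 has five stages.

1. Tracts of finite-order functions have bounded slope and bounded wiggling [RRRS, §5].
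2. These properties imply a linear head-start condition, also for compositions [RRRS, §5].
3. There are unbounded closed connected sets of points with the required itinerary [RRRS, §3].
4. The head-start condition orders these sets, and a topological characterisation of the arc shows that they are curves [RRRS, §4].
5. Further estimates, based on stages 1 and 2, give fast escape [RRS, §3].

The recent survey [BR, §7.1] also explains the existence of the curves by the head-start argument. I know of no simpler proof in this generality.

### What is new

We replace all five stages by Theorem 2 below. It constructs the hair as a uniform limit of explicit curves, and determines $\log|f^n|$ along the hair up to a constant factor. Injectivity, uniform escape and fast escape all follow from this one estimate. The proof needs no study of the shape of tracts, no head-start condition and no characterisation of arcs. Compositions need no separate argument.

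Several ingredients are borrowed. Logarithmic coordinates and the use of Koebe's theorem in them are due to Eremenko and Lyubich [EL]. Parametrising hairs by pulling back the orbits of a real model, such as $t\mapsto e^t-1$, is classical for exponential maps [DK, SZ]. For those maps, [BR, Proposition 2.6] pulls back horizontal rays attached to an orbit and then applies the ordering argument. The curve lifting in Section 4 follows [RRRS, §2].

The new ingredients are the model (2), which depends on the given orbit, and the convex sets $Q_n$. They allow a direct parametrisation without any asymptotic formula for $f$. The model only has to be accurate up to a bounded factor, because one pull-back turns such an error into a bounded additive error.

### Facts used without proof

Besides Koebe's one-quarter theorem, we use two standard facts.

**(F1)** [EL, §2] Let $g\in\mathcal B$, suppose that $g(0)$ and $\operatorname{sing}(g^{-1})$ lie in $\{|z|<r\}$, and put $W=\{|z|>r\}$. Then $g:V\to W$ is a universal covering for each component $V$ of $g^{-1}(W)$.

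**(F2)** The class $\mathcal B$ is closed under composition, and $I(g)\subset J(g)$ for $g\in\mathcal B$ [EL, Theorem 1].

We need (F2) only because a Devaney hair is required to lie in $J(f)$.

## 2. The construction

Write $f=f_{p-1}\circ\dots\circ f_0$, where each $f_j\in\mathcal B$ has finite order. Extend the sequence by $f_{n+p}=f_n$, and put

$$F_0=\mathrm{id},\qquad F_n=f_{n-1}\circ\dots\circ f_0 .$$

Thus $F_{pm}=f^m$. Fix $\rho$ larger than the orders of all the $f_n$. Then fix $L\ge16$ so large that, for every $n$, the disc $\{|z|<e^L\}$ contains $f_n(0)$ and $\operatorname{sing}(f_n^{-1})$, and

$$\log|f_n(z)|\le\max\{L,|z|^\rho\}\qquad(z\in\mathbb C).\tag{1}$$

Put $K=2+24\rho$.

**Theorem 2.** *Let $\zeta\in\mathbb C$ satisfy $x_n:=\log|F_n(\zeta)|\ge 2KL$ for all $n\ge0$. For $t\ge0$ define*

$$t_0=t,\qquad t_{n+1}=x_{n+1}\,(e^{t_n/8}-1).\tag{2}$$

*Then there is a continuous map $\Gamma:[0,\infty)\to\mathbb C$ with $\Gamma(0)=\zeta$ and*

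$$\frac{x_n+t_n}{K}\le\log|F_n(\Gamma(t))|\le 2(x_n+t_n)\qquad(n\ge0,\ t\ge0).\tag{3}$$

*Proof.* **Step 1: inverse branches.** Choose $w_n$ with $e^{w_n}=F_n(\zeta)$, so that $\operatorname{Re}w_n=x_n$. Let $H=\{\operatorname{Re}w>L\}$ and $W=\{|z|>e^L\}$. Let $V_n$ be the component of $f_n^{-1}(W)$ containing $e^{w_n}$.

The map $\exp:H\to W$ is a universal covering, and by (F1) so is $f_n:V_n\to W$. Hence there is a conformal isomorphism $\psi_n:H\to V_n$ with $f_n\circ\psi_n=\exp$ and $\psi_n(w_{n+1})=e^{w_n}$. Since $0\notin V_n$, we can write $\psi_n=e^{\phi_n}$, where $\phi_n$ is holomorphic in $H$ and

$$f_n(e^{\phi_n(w)})=e^w,\qquad \phi_n(w_{n+1})=w_n.\tag{4}$$

Let $\operatorname{Re}w\ge2L$. On the disc of radius $\frac12\operatorname{Re}w$ about $w$, the function $\psi_n$ is univalent and omits $0$. Koebe's theorem gives $|\psi_n(w)|\ge\frac18|\psi_n'(w)|\operatorname{Re}w$. That is,

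$$|\phi_n'(w)|\le\frac{8}{\operatorname{Re}w}\qquad(\operatorname{Re}w\ge 2L).\tag{5}$$

Also, (1) at $z=\psi_n(w)$ gives $\operatorname{Re}w\le|\psi_n(w)|^\rho$. That is,

$$\rho\operatorname{Re}\phi_n(w)\ge\log\operatorname{Re}w\qquad(\operatorname{Re}w\ge 2L).\tag{6}$$

**Step 2: nested convex sets.** Fix $t\ge0$ and put $r_n=x_n+t_n$. Then (2) says that

$$r_{n+1}=x_{n+1}e^{t_n/8}.\tag{7}$$

Define

$$Q_n=\Big\{w:\ |w-w_n|\le t_n+\frac{x_n}{2},\quad \operatorname{Re}w\ge\frac{r_n}{K}\Big\}.$$

This set is compact and convex, contains $w_n+t_n$, and has diameter at most $2r_n$. Its points satisfy

$$2L\le r_n/K\le\operatorname{Re}w\le2r_n.\tag{8}$$

By (5), (8) and convexity,

$$|\phi_n'|\le\frac{8K}{r_{n+1}}\le\frac14\ \text{ on }Q_{n+1},\qquad \operatorname{diam}\phi_n(Q_{n+1})\le16K.\tag{9}$$

We claim that

$$\phi_n(Q_{n+1})\subset Q_n.\tag{10}$$

Integrating (5) along the horizontal segment from $w_{n+1}$ to $w_{n+1}+t_{n+1}$, and using (4) and (7), we obtain

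$$|\phi_n(w_{n+1}+t_{n+1})-w_n|\le 8\log\frac{r_{n+1}}{x_{n+1}}=t_n .$$

Now let $v\in\phi_n(Q_{n+1})$. By the diameter bound in (9),

$$|v-w_n|\le t_n+16K\le t_n+\frac{x_n}{2} .$$

This is the first condition defining $Q_n$, and it implies $\operatorname{Re}v\ge x_n/2-t_n$. On the other hand, (6) and (7) give

$$\rho\operatorname{Re}v\ge\log\frac{r_{n+1}}{K}=\frac{t_n}{8}+\log\frac{x_{n+1}}K\ge\frac{t_n}{8}.$$

Combining these two lower bounds for $\operatorname{Re}v$ gives

$$r_n=2\Big(\frac{x_n}{2}-t_n\Big)+3t_n\le(2+24\rho)\operatorname{Re}v=K\operatorname{Re}v .$$

This is the second condition, so (10) holds.

**Step 3: the limit.** By (10), the map $\Phi_n=\phi_0\circ\dots\circ\phi_{n-1}$ (with $\Phi_0=\mathrm{id}$) is defined on $Q_n$, and the compact sets $\Phi_n(Q_n)$ decrease. By (9) and convexity,

$$\operatorname{diam}\Phi_n(Q_n)\le16K\cdot4^{1-n}\qquad(n\ge1).$$

This bound does not depend on $t$. Hence the continuous functions $t\mapsto\Phi_n(w_n+t_n)$ converge uniformly on $[0,\infty)$, and

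$$\boxed{\ \Gamma(t)=\exp\Big(\lim_{n\to\infty}\phi_0\circ\dots\circ\phi_{n-1}(w_n+t_n)\Big)\ }$$

is continuous. If $t=0$, then every $t_n$ is $0$, so $\Gamma(0)=e^{w_0}=\zeta$ by (4).

For each $t$ and $n$, the limit lies in $\Phi_n(Q_n)$. So $\Gamma(t)=\exp\Phi_n(w)$ for some $w\in Q_n$. Then $F_n(\Gamma(t))=e^w$ by (4), and (3) follows from (8). $\square$

## 3. The curve is a fast escaping hair

**Corollary 3.** *If $\zeta\in I(f)$ in Theorem 2, then $\Gamma$ is a Devaney hair, $f^m\to\infty$ uniformly on all of $\Gamma$, and $\Gamma(t)\in A(f)$ for every $t>0$.*

*Proof.* The function $u\mapsto x_{n+1}(e^{u/8}-1)$ fixes $0$ and has derivative at least $2$ on $[0,\infty)$. Hence, for $0\le s\le t$, the sequences $(s_n)$ and $(t_n)$ given by (2) satisfy

$$t_n-s_n\ge2^n(t-s),\qquad t_n\ge 2^nt.\tag{11}$$

*Uniform escape.* By (3), we have $\log|f^m(\Gamma(t))|\ge x_{pm}/K$ for all $t$, and $x_{pm}\to\infty$ because $\zeta\in I(f)$. In particular, $\Gamma\subset I(f)\subset J(f)$ by (F2).

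*The hair property.* Fix $m\ge0$. By (3) and (11), $\log|f^m(\Gamma(t))|\ge t/K$, so $f^m(\Gamma(t))\to\infty$ as $t\to\infty$. For $s<t$, we see from (3), (7) and (11) that

$$\frac{\log|F_{n+1}(\Gamma(t))|}{\log|F_{n+1}(\Gamma(s))|}\ge\frac{e^{(t_n-s_n)/8}}{2K}\longrightarrow\infty\qquad(n\to\infty).$$

If $f^m(\Gamma(s))=f^m(\Gamma(t))$, the left side would equal $1$ for all large $n$. Thus $f^m\circ\Gamma$ is injective for every $m\ge0$, and $\Gamma$ is a Devaney hair.

*Fast escape.* Fix $t>0$ and put $R_n=e^{t_n/K}$. Then $R_n\to\infty$ by (11), and $|F_n(\Gamma(t))|\ge R_n$ by (3). Since $\rho/K\le1/8$ and $x_{n+1}\ge2K$, it follows from (1) and (2) that, for all large $n$,

$$\log M(R_n,f_n)\le R_n^{\rho}\le e^{t_n/8}\le2(e^{t_n/8}-1)\le\frac{t_{n+1}}K=\log R_{n+1}.$$

So $f_n$ maps $\{|z|\le R_n\}$ into $\{|z|\le R_{n+1}\}$ for all large $n$. We can therefore choose $\ell$ such that $R_{p\ell}\ge R$ and $M(R_{pm},f)\le R_{p(m+1)}$ for all $m\ge\ell$. By induction on $n$,

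$$M^n(R,f)\le R_{p(n+\ell)}\le|f^{n+\ell}(\Gamma(t))| .$$

Hence $\Gamma(t)\in A(f)$. $\square$

## 4. Proof of Theorem 1

Let $z_0\in I(f)$. Then $F_n(z_0)\to\infty$. Indeed, the $f_j$ map bounded sets to bounded sets, so a bounded subsequence of $(F_n(z_0))$ would give a bounded subsequence of $(f^m(z_0))$.

Hence, for some $k\ge1$, the point $\zeta=f^k(z_0)$ satisfies the hypotheses of Theorem 2 and Corollary 3. Let $\Gamma$ be the resulting hair. It remains to lift $\Gamma$ under $f^k$.

Whenever $f^k(a)=\Gamma(\tau)$, the curve $\Gamma$ has a lift starting at $a$ on some interval $[\tau,\tau+\varepsilon)$. To see this, write $f^k$ near $a$ as $u\mapsto u^d$ in local coordinates. Since $\Gamma$ does not return to $\Gamma(\tau)$, we can take a continuous $d$th root along it.

By Zorn's lemma, there is therefore a maximal lift $\gamma:[0,T)\to\mathbb C$, where $0<T\le\infty$, with

$$\gamma(0)=z_0,\qquad f^k\circ\gamma=\Gamma|_{[0,T)}.$$

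The curve $\gamma$ is simple because $\Gamma$ is. Corollary 3 gives $\gamma\subset I(f)$, as well as (a) and (c). If $T=\infty$, then $\gamma(t)\to\infty$ because $\Gamma(t)\to\infty$, and we are done.

Suppose that $T<\infty$, and let $0\le j\le k$. The cluster set of $f^j(\gamma(t))$ as $t\to T$ is a nonempty connected subset of the sphere. It lies in the countable set $(f^{k-j})^{-1}(\Gamma(T))\cup\{\infty\}$, so it is a single point $a_j$.

If $a_0$ were finite, we could continue the lift beyond $T$, contrary to maximality. Thus $\gamma(t)\to\infty$ as $t\to T$. Since $a_k=\Gamma(T)$ is finite, there is a first $j\ge1$ for which $a_j$ is finite. This $a_j$ is an asymptotic value of $f$ along the curve $f^{j-1}\circ\gamma$. It is fast escaping because $f^{k-j}(a_j)=\Gamma(T)\in A(f)$. This proves (b). $\square$

## 5. The second alternative in (b) is necessary

This section is not part of the proof. It justifies the correction to the wording of [RRS, Theorem 1.2(b)].

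Let $f=\exp$ and $z_0=\pi i$. Then $f(z_0)=-1$, so $z_0\in I(f)$ and $f^n(z_0)$ is real for $n\ge1$. Let $\gamma$ be *any* curve through $z_0$ on which $f^n\to\infty$ uniformly. We show that no $f^k(\gamma)$ is a Devaney hair.

Since $\operatorname{Re}f^n=\log|f^{n+1}|$, there is $N\ge1$ such that $\operatorname{Re}f^n>1$ on $\gamma$ for all $n\ge N$. For these $n$, the connected set $f^n(\gamma)$ meets $\mathbb R$. It avoids the lines $\operatorname{Im}z=\pm\pi/2$, since $f$ maps them into the imaginary axis. So it lies in the half-strip

$$\{z:\operatorname{Re}z>1,\ |\operatorname{Im}z|<\pi/2\}.$$

In this half-strip $|\operatorname{Im}e^z|\ge(2e/\pi)|\operatorname{Im}z|$, and $2e/\pi>1$. An orbit that stays there must therefore be real, so $f^N(\gamma)\subset\mathbb R$.

The components of $f^{-1}(\mathbb R)$ are the lines $\mathbb R+m\pi i$, $m\in\mathbb Z$. Going backwards along the orbit of $z_0$, we obtain $f^n(\gamma)\subset\mathbb R$ for $1\le n\le N$, and then $\gamma\subset\mathbb R+\pi i$. Hence $f^2(\gamma)\subset(0,1)$, and $f^n(\gamma)$ is bounded for every $n\ge2$. All forward images of a Devaney hair are unbounded, so no $f^k(\gamma)$ is one.
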